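# Bose Polarons at the Phase-Separation Threshold for Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity in a binary Bose gas is dressed by density waves and spin waves. Variational calculations in the Fröhlich model have suggested that phase separation changes weakly coupled polarons but leaves strongly coupled ones intact. We study this question in the full many-body Hamiltonian of a symmetric mixture, which is brought to the threshold by lowering a Rabi coupling. For any fixed impurity coupling that favors one species, we prove that the cloud contains $\xi^{1+o(1)}$ magnons, where $\xi$ is the spin healing length. The effective mass is at least $\xi^{1-o(1)}$, the residue is at most $\exp(-\xi^{1-o(1)})$, and the energy stays finite with a cusp of exponent $1/2$. Strong coupling therefore does not protect the quasiparticle.

## 1. Introduction

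Whether a quasiparticle survives near a critical point of its host is a basic question of polaron physics, and Bose polarons make it accessible to experiment [1]. Binary condensates offer a simple example. For intraspecies couplings $g$, interspecies coupling $g_{+-}$, total density $n$ and Rabi frequency $\Omega$, mean-field theory finds the balanced mixture stable when $\Omega+n(g-g_{+-})>0$ [2]. The usual threshold of phase separation is the point $g_{+-}=g$, $\Omega=0$.

Liu and Tu [3] found with the Lee-Low-Pines ansatz that the mass and phonon number of a weakly coupled polaron diverge at this threshold like the spin healing length. Liu [4] then evaluated a strong-coupling variational energy and concluded that strongly coupled polarons are essentially unaffected. That calculation uses the Fröhlich model, excludes intermediate coupling, and does not determine the strong-coupling mass or residue.

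Beyond the Fröhlich model, Ashida et al. [5] found with coherent states in Bogoliubov theory that quadratic magnons are produced without bound at $g_{+-}=g$. Guenther et al. [6] obtained a related orthogonality catastrophe when the repulsion in a single condensate is removed. Rigorous results include the absence of ground states in infrared-singular polaron models [7] and the subdiffusion of related path measures [8]. They concern linear coupling to a free field and do not cover an interacting host.

Here we treat the interacting many-body problem without a Bogoliubov, Fröhlich or variational approximation. We set $g_{+-}=g$ and let $\Omega\to0$, with bounds that are uniform in the volume. The infrared mechanism is the one identified in [3,5]. We prove that it operates at every density, mass ratio and coupling strength. The main new step is an exchange of world lines, which shows that the impurity keeps meeting unpolarized atoms however strongly it binds its neighbors.

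Section 2 sets up the model and derives three local estimates. Section 3 states and proves the results for the mixture, and Sec. 4 concludes.

## 2. Polarons in a single-component Bose gas

The estimates of this section concern only the positions of the atoms. We carry a spin index along so that they apply unchanged to the mixture.

Set $\hbar=2m=1$ and $\bar m=m/m_I$. The impurity is at $y$, the atoms are at $x_j$, and $r_j=x_j-y$. The box is a three-dimensional torus of integer side $L$, and $N$ is even with $|N-nL^3|\le2$. The Hamiltonian is

$$H=-\bar m\Delta_y+\sum_{j=1}^N(-\Delta_j+h_j)+\sum_{i<j}V(x_i-x_j),\tag{1}$$

$$h_j=U(r_j)-w(r_j)\sigma_j^z+\tfrac{\Omega}{2}(1-\sigma_j^x),\qquad w=W-\beta\Omega\chi .\tag{2}$$

The potentials $U,V,W$ are smooth and compactly supported, with $V$ even, $V\ge0$, $V(0)>0$ and $W\ge0$. Their strengths are arbitrary. We choose the length unit so that $V\ge v_0>0$ for $|x|\le2$, and put $\xi=\Omega^{-1/2}$.

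The physical model has $\beta=0$, and the single-component polaron has also $W=0$. The auxiliary field, with $0\le\beta\le1/\xi$ and smooth $0\le\chi\le1$, is used in Sec. 3.4. Throughout, $\xi$ and $L$ are large, and $c,C>0$ depend only on $n,\bar m,U,V,W$.

For $\Omega>0$ the ground state $\Psi$, of energy $E$, is unique and positive in the variables $\eta=(y,x,\sigma^z)$, even for distinguishable atoms (compare [9]). It is therefore symmetric and translation invariant, and trial states need not be symmetric.

The Feynman-Kac formula gives a reversible Markov process $\eta_t$ with stationary law $\Psi^2$. We write $\mathbb P,\mathbb E$ for the stationary process and $\mathbb P_\eta,\mathbb E_\eta$ for the process started at $\eta$. Relative to free Brownian paths with spins flipping at rate $\Omega/2$, a path on $[0,t]$ has weight

$$\frac{\Psi(\eta_t)}{\Psi(\eta_0)}\exp\int_0^t\Big[E-\sum_j\big(U(r_j)-w(r_j)\sigma_j\big)-\sum_{i<j}V(x_i-x_j)\Big]ds .\tag{3}$$

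With $\eta^j$ denoting a flip of spin $j$, the excess energy $\mathcal E(f)=\langle f\Psi,(H-E)f\Psi\rangle$ is

$$\mathcal E(f)=\mathbb E\Big[\bar m|\nabla_yf|^2+\sum_j|\nabla_jf|^2+\frac\Omega2\sum_{j:\sigma_j=+}\frac{\Psi(\eta^j)}{\Psi(\eta)}|f(\eta^j)-f(\eta)|^2\Big].\tag{4}$$

Divide the space of relative coordinates into unit cells $B$. Let $N(A)$ count the atoms with $r_j\in A$. For a cube $A$ made of cells, let $Y(A)=\sum_{B\subset A}N(B)^2$.

**Lemma 1 (crowding).** *As operators, $Y(A)\le C(H-E+|A|)$. This also holds at $\Omega=0$.*

*Proof.* Let $E_k$ be the ground-state energy with $k\le N$ atoms. Adding an atom in the constant orbital with $\sigma^x=1$ gives $E_{k+1}\le E_k+C$.

Let $A^{(k)}$ be $A$ enlarged by $k$ layers of cells. Choose $\zeta_0^2+\zeta_1^2=1$ with bounded gradients, $\zeta_1=1$ on $A$ and $\zeta_1=0$ outside $A^{(1)}$. For a set $I$ of atoms put $\zeta_I=\prod_{j\in I}\zeta_1(r_j)\prod_{j\notin I}\zeta_0(r_j)$. The IMS localization formula reads

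$$H=\sum_I\zeta_IH\zeta_I-(1+\bar m)\sum_j\big(|\nabla\zeta_0|^2+|\nabla\zeta_1|^2\big)(r_j).$$

The cross terms from $\Delta_y$ cancel because $\zeta_0\nabla\zeta_0+\zeta_1\nabla\zeta_1=0$.

For each $I$ we have $H\ge E_{N-|I|}-C|I|+\sum_{i<j\in I}V$. On the support of $\zeta_I$, the set $I$ contains all atoms of $A$ and only atoms of $A^{(1)}$. Hence $H-E\ge\frac{v_0}{2}Y(A)-CN(A^{(1)})$. Applied to $A^{(k)}$, this gives

$$Y(A^{(k)})\le C\big(H-E+|A^{(k+1)}|\big)+\tfrac12Y(A^{(k+1)}).$$

Iteration proves the claim, since $Y\le N^2$. ∎

In particular,

$$\mathbb E\,N(B)^2\le C,\qquad \mathbb E\exp\Big(c\int_0^1Y(A)\,ds\Big)\le e^{C|A|}.\tag{5}$$

If $E_{\rm host}$ is the energy for $U=W=0$, it follows that $|E-E_{\rm host}|\le C$ at $\beta=0$.

**Lemma 2 (holes).** *A cube $A$ of side $C\le\ell\le L/2$ satisfies $\mathbb P(N(A)\le c\ell^3)\le Ce^{-c\ell^{5/2}}$.*

*Proof.* In the symmetric ground state of $N+1$ atoms,

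$$(N+1)(E_{N+1}-E)\ge\Big\langle-\sum\Delta_j+\sum V\Big\rangle+\Big\langle\sum h_j+\sum V\Big\rangle .$$

The second bracket is at least $-C-(N+1)\xi^{-3}$, because the repulsion in each cell is quadratic in its occupation. For the first bracket, use Neumann boxes of bounded side and volume at least $4/n$. Two atoms in a box have energy at least $c$, so $k$ atoms have energy at least $c(k-1)/2$. The first bracket is thus at least $cN$. Hence $E_{N+1}-E\ge\mu$ for a constant $\mu>0$.

Now regard $A$ as a cube in the laboratory frame. Take $0\le b\le1$ with $|\nabla b|\le C/\ell$, equal to 1 on the concentric cube of side $\ell/2$ and to 0 outside that of side $3\ell/4$. Put $q^2=\sum_jb(x_j)^2$, so that $\sum_j|\nabla_jq|^2\le C/\ell^2$.

To an arbitrary state, add one atom with $\sigma^x=1$ in the Dirichlet orbital of the concentric cube of side $\ell/4$. The cost is at most $C\ell^{-2}+C_1\ell^{-3}\langle q^2\rangle$. Therefore

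$$H-E\ge\tfrac34\mu-C_1\ell^{-3}q^2 .$$

Let $q_0^2=\mu\ell^3/(4C_1)$, and use the Agmon weight [10] $f=\exp[-a|y|+a\ell(q_0-q)_+]$. For a small constant $a$, Eq. (4) gives

$$\tfrac\mu4\mathbb Ef^2\ge\mathcal E(f)\ge\tfrac\mu2\mathbb Ef^2-C_1\ell^{-3}\,\mathbb E[e^{-2a|y|}q^2].$$

The position $y$ is uniform and independent of the $r_j$, so (5) yields $\mathbb Ef^2\le CL^{-3}$. If $|y|\le1$ and $N(A)\le q_0^2/4$, then $f^2\ge ce^{a\ell q_0}$. Markov's inequality completes the proof. ∎

**Lemma 3 (displacements).** *Let $d_j(t)=\max_{s\le t}|r_j(s)-r_j(0)|$, measured on the covering space. For $\rho\ge1$,*

$$\sum_j\mathbb P\big(|r_j(0)|\le\rho,\ d_j(t)\ge d\big)\le C(\rho+\sqrt t)^3e^{-cd^2/t}.$$

*The maximal displacement of $y$ exceeds $d$ with probability at most $Ce^{-cd^2/t}$.*

*Proof.* We use the Lyons-Zheng decomposition [11]. The forward and reversed processes have the same drift, which cancels on subtraction:

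$$2[r_j(s)-r_j(0)]=M_s-\hat M_t+\hat M_{t-s}.$$

Here $M$ and $\hat M$ are Brownian motions, independent of $\eta_0$ and of $\eta_t$ respectively. If $M^*,\hat M^*$ are their maximal moduli, then $d_j\le\frac32\max(M^*,\hat M^*)$.

So either $M^*\ge2d/3$ and $|r_j(0)|\le\rho$, or $\hat M^*\ge2d/3$ and $|r_j(t)|\le\rho+\frac32\hat M^*$. By independence and (5), the sum is at most $C\,\mathbb E[(\rho+M^*)^3;M^*\ge2d/3]$, which gives the bound. The same decomposition applies to $y$. ∎

## 3. Polarons in two-component Bose gases

In this section $W\not\equiv0$. The two species see the impurity potentials $U\mp W$ and interact through the same $V$, so $\Omega$ measures the distance to the threshold.

The magnon number is $\mathcal M=\sum_j(1-\sigma_j^x)/2$. The ground state $\Psi_0$ for $U=W=0$ has $\mathcal M=0$. The residue is $Z=|\langle\Psi_0,\Psi\rangle|^2$, and $Z_s$ is the probability of $\mathcal M=0$ in $\Psi$.

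As usual, $E(P)$ is the ground-state energy in the translation-invariant sector after replacing $-i\partial_{y_1}$ by $-i\partial_{y_1}+P$. The effective mass is defined by $1/m^*=E''(0)$. Finally, let

$$\Theta(\xi)=\exp\big[C(\ln\xi)^{9/10}\big]=\xi^{o(1)} .$$

**Theorem.** *Let $\beta=0$. There is a constant $C$ such that, for all $\xi\ge C$ and $L\ge\xi(\ln\xi)^3$,*

$$\xi/\Theta\le\langle\mathcal M\rangle=\partial E/\partial\Omega\le\xi\Theta,\tag{6}$$

$$Z\le Z_s,\qquad e^{-\xi\Theta}\le Z_s\le e^{-\xi/\Theta},\tag{7}$$

$$m^*\ge\xi/\Theta .\tag{8}$$

*Exactly at the threshold, with $\Omega=0$, $L\ge C$ and both ground states taken at $N_+=N_-$,*

$$Z\le\exp\big[-L^{1/2}/\Theta(L)\big].\tag{9}$$

In the proof, the constant in $\Theta$ may increase from line to line. We put $\lambda=\ln\xi$ and $R=\xi\lambda^2$.

### 3.1. Spin along a world line

The state $\Psi$ is the normalized limit of $e^{-TH}\Psi_0$. For fixed spatial paths the spin weight factorizes, so the spins are conditionally independent.

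Spin $j$ arrives from the past as the spinor $(e^{\vartheta},e^{-\vartheta})$, where $\dot\vartheta=w-\frac\Omega2\sinh2\vartheta$. This equation preserves $\vartheta\ge-\beta$ and contracts at rate at least $\Omega$. It therefore has a limiting solution $\vartheta_j^-$ as $T\to\infty$. The future defines $\vartheta_j^+$ by time reversal.

Put $u_j^\pm=\tanh\vartheta_j^\pm$, and let $s_j$ be the conditional mean of $\sigma_j(0)$. Then

$$\dot u_j^-=w(r_j)\big[1-(u_j^-)^2\big]-\Omega u_j^-,\qquad s_j=\tanh(\vartheta_j^-+\vartheta_j^+).\tag{10}$$

Conditionally, a spin is up with probability at least $1/3$. It flips down at rate $\frac\Omega2e^{-2\vartheta_j^+}\le\Omega$.

Let $T_j=\int_{-\xi^2}^0W(r_j)\,dt$. We claim that

$$u_j^-\ge\tfrac16\min(T_j,1)-\beta,\qquad s_j\ge u_j^--\beta .\tag{11}$$

Indeed, put $\tilde u(t)=\int_{-\infty}^te^{-\Omega(t-t')}W[1-(u_j^-)^2]\,dt'$. Then $\tilde u-\beta\le u_j^-\le\tilde u$. If $\tilde u\le1/2$ throughout $[-\xi^2,0]$, then $\tilde u(0)\ge3T_j/(4e)$. Otherwise $\tilde u(0)\ge1/(2e)$. The second inequality follows from $\vartheta_j^+\ge-\beta$.

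At $\beta=0$ we have in addition

$$0\le u_j^\pm\le\int_0^\infty e^{-\Omega t}W(r_j(\pm t))\,dt,\qquad 0\le s_j\le u_j^-+u_j^+ .\tag{12}$$

Since $s_j\ge0$, the ratios $\Psi(\eta^j)/\Psi(\eta)$ in (4) are then at most 1. Inserting spin projections at time zero gives

$$\langle\mathcal M\rangle=\mathbb E\sum_j\frac{u_j^-u_j^+}{1+u_j^-u_j^+},\qquad Z_s=\mathbb E\prod_j\frac1{1+u_j^-u_j^+}.\tag{13}$$

For every admissible $\beta$, Lemma 3 confines the atoms that meet the impurity:

$$\mathbb E\sum_{|r_j(0)|>R}\int e^{-\Omega|t|}W(r_j(t))\,dt\le C\int_0^\infty(1+t)^{3/2}e^{-t/\xi^2-cR^2/t}dt\le\xi^{-10}.\tag{14}$$

### 3.2. Return of an atom to the impurity

A large cloud forms only if the impurity meets many different atoms. This is controlled by

$$\Gamma(t)=\sum_j\mathbb E\big[W(r_j(0))W(r_j(t))\big],$$

which is nonincreasing by reversibility.

**Lemma 4.** *We have $\Gamma(t)\le\Theta(1+t)^{-3/2}$ for $t\le\xi^2$, and $\mathbb E\sum_jW(r_j)\ge1/\Theta$.*

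*Proof.* **Step 1: a likely event.** Put $\ell=\lceil C_0\lambda^{2/5}\rceil$ and $\rho=\lceil C_0\lambda^{1/2}\rceil$. Consider the cubes $A_z=\ell z+[0,\ell)^3$, $z\in\mathbb Z^3$, that meet the ball $|r|\le2R$. Let $A_z'$ be $A_z$ enlarged by $10\rho$ layers. Let $G$ be the event that, for all these $z$:

- $A_z$ contains an up atom at time zero;
- every atom starting in $A_z$ has $d_j(1)\le\rho$;
- $\int_0^1Y(A_z')\,ds\le C\rho^3$.

For large constants, Lemmas 2 and 3, conditional independence and (5) give $\mathbb P(G^c)\le\xi^{-10}$.

Call $\eta$ *good* if $\mathbb P_\eta(G)\ge1/2$. This fails with probability at most $2\xi^{-10}$. In a good state, each $A_z$ contains an up atom and at most $C\rho^3$ atoms.

**Step 2: exchange.** Let $\eta$ be good, and let $i,j$ be up atoms in equal or adjacent cubes. Put $v=r_j-r_i$, so that $|v|\le3\ell$. Let $\tau\eta$ be $\eta$ with these two labels exchanged. On $[0,1]$, deform

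$$x_i(s)\to x_i(s)+(1-s)v,\qquad x_j(s)\to x_j(s)-(1-s)v .$$

The new path starts at $\tau\eta$ and has the old endpoint. Since $\Psi(\tau\eta)=\Psi(\eta)$, the prefactor in (3) is unchanged.

By the Cameron-Martin formula, the kinetic action changes by $\frac12|v|^2-\frac12v\cdot(\delta r_i-\delta r_j)$, where $\delta r$ is the increment over $[0,1]$. On $G$ this is at most $C\ell\rho$. The potential action increases by at most $C+C\int_0^1Y(A_z')^{1/2}ds\le C\rho^{3/2}$. Both costs are $O(\lambda^{9/10})$. Hence, for any function $\phi\ge0$,

$$\mathbb E_\eta[1_G\,\phi(\eta_1)]\le\Theta\,\mathbb E_{\tau\eta}\,\phi(\eta_1).\tag{15}$$

**Step 3: a Nash inequality.** Let $f_j(\eta)\ge0$ be covariant under relabeling and vanish when $\sigma_j=-$. Define $D_j(\eta)=\mathbb E_\eta|f_j(\eta_1)-f_j(\eta)|^2$. Covariance gives $f_j(\tau\eta)=f_i(\eta)$ and $D_j(\tau\eta)=D_i(\eta)$. For the pairs of Step 2, Eq. (15) therefore implies

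$$\tfrac12|f_i-f_j|^2\le2\,\mathbb E_\eta\big[1_G|f_j(\eta_1)-f_j(\tau\eta)|^2\big]+2D_j\le\Theta(D_i+D_j).$$

Choose one up atom in each cube and call its value $\bar f(z)$. Cover the ball $|r|\le R$ by disjoint blocks of $k^3$ cubes, with $1\le k\le\xi$. On each block, the lattice Poincaré inequality states

$$\sum\bar f^2\le Ck^2\sum_{\langle zz'\rangle}|\bar f(z)-\bar f(z')|^2+k^{-3}\Big(\sum\bar f\Big)^2.$$

Comparing every other up atom with the chosen one in its cube, we obtain for good $\eta$

$$\sum_{|r_j|\le R}f_j^2\le\Theta\Big[k^2\sum_jD_j+k^{-3}\Big(\sum_jf_j\Big)^2\Big].\tag{16}$$

**Step 4: decay.** We follow Nash's method [12]. Define $K(t)$ like $\Gamma(t)$, but require spin $j$ to stay up during $[0,t]$. By Sec. 3.1, $\Gamma(t)\le3eK(t)$ for $t\le\xi^2$. The killed semigroup is self-adjoint, so $K$ is the Laplace transform of a positive measure on $[0,\infty)$.

For $t\le\xi^2$ take $f_j=\mathbb E_\eta[W(r_j(t));\ \sigma_j=+\text{ on }[0,t]]$. Then

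$$\mathbb E\sum f_j^2=K(2t),\qquad \mathbb E\Big(\sum f_j\Big)^2\le C,$$

$$\mathbb E\sum D_j\le2[K(2t)-K(2t+1)]\le2K(t)/t .$$

The last step uses $e^{-tx}(1-e^{-x})\le1/t$. By Cauchy-Schwarz and Lemma 3, states that are not good and atoms with $|r_j|>R$ contribute at most $C\xi^{-5}$ to $K(2t)$. Thus (16) gives

$$K(2t)\le\Theta_1\big[k^2K(t)/t+k^{-3}\big]$$

for a fixed factor $\Theta_1$ of the same form as $\Theta$.

For $t\ge16\Theta_1$ choose $k=\lfloor(t/16\Theta_1)^{1/2}\rfloor$. Then $K(2t)\le K(t)/16+\Theta t^{-3/2}$. Since $K\le C$ and $2^{3/2}<16$, iteration proves the first claim.

**Step 5: contact.** Let $G'\subset G$ require in addition that the impurity moves by at most $\ell$ during $[0,1]$, and that $d_j(1)\le\ell$ for all atoms starting in $A_0$. By Lemma 3, $\mathbb P(G')\ge1/2$.

Shift the path of one such atom by $(1-|2s-1|)v$, where $|v|\le4\ell$. The endpoints are unchanged, and on $G'$ the action increases by at most $C(\ell^2+\rho^{3/2})$. Therefore

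$$\Theta\,\mathbb E\sum_jW\big(r_j(\tfrac12)\big)\ge\mathbb E\Big[1_{G'}\sum_{r_j(0)\in A_0}W\big(r_j(\tfrac12)+v\big)\Big].$$

On $G'$ the sum is nonempty and $|r_j(\frac12)|\le3\ell$. The integral of the right side over $|v|\le4\ell$ is thus at least $\frac12\int W$. This proves the second claim. ∎

### 3.3. Magnon number and energy

Lemma 4 and (14) give

$$\mathbb E\sum_{|r_j|\le R}T_j\ge\xi^2/\Theta,\qquad \mathbb E\sum_j(T_j+T_j^2)\le\Theta\xi^2 .$$

Since $T^2\le\min(T,1)(T+T^2)$, Cauchy-Schwarz yields, uniformly in $\beta$,

$$\mathbb E\sum_{|r_j|\le R}\min(T_j,1)\ge\xi^2/\Theta .\tag{17}$$

Now set $\beta=0$. Given $\eta_0$, the variables $u_j^-$ and $u_j^+$ are independent with a common mean $\phi_j$. By (13), (11), (17) and (5),

$$\langle\mathcal M\rangle\ge\tfrac12\mathbb E\sum_j\phi_j^2\ge\frac c{R^3}\Big(\mathbb E\sum_{|r_j|\le R}\phi_j\Big)^2\ge\xi/\Theta .$$

Conversely, (12), Lemma 4 and the monotonicity of $\Gamma$ give

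$$\mathbb E\sum_ju_j^-u_j^+\le\int_0^\infty te^{-\Omega t}\Gamma(t)\,dt\le\xi\Theta .$$

With the Hellmann-Feynman theorem this proves (6). Jensen's inequality in (13) gives the lower bound in (7).

### 3.4. Residue

We show that the cloud is present with overwhelming probability. Choose $\chi=1$ for $|r|\le2R$ and $\chi=0$ for $|r|\ge3R$, with $|\nabla\chi|\le C/R$. Define

$$\Sigma(z)=\sum_j\chi(x_j-z)\sigma_j,\qquad \nu(z)=R^3+\sum_je^{3-|x_j-z|/R}.$$

The auxiliary field adds $\beta\Omega\Sigma(y)$ to the physical Hamiltonian. In the resulting ground state, (11) and (17) give $\langle\Sigma(y)\rangle_\beta\ge\xi^2/\Theta-C\beta R^3$. Fix $\beta=1/(\xi\Theta)$ so small that this is at least $\beta R^3$.

From now on $H,E,\mathbb P$ refer to the physical model. The auxiliary ground state is a trial state for $H$, so its energy satisfies $E_\beta\ge E+\beta^2\Omega R^3$. Thus

$$H-E\ge\beta\Omega\big[\beta R^3-\Sigma(y)\big].$$

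Summing Lemma 1 over nested cubes gives $\nu(y)\le C_2(H-E+R^3)$ with $C_2\ge1$. Put $\gamma=\beta/(4C_2)$. The two inequalities imply

$$2(H-E)\ge\beta\Omega\,\nu(y)\,(4\gamma-\mathcal F),\qquad \mathcal F=\max_z\Big[\frac{\Sigma(z)}{\nu(z)}-\frac{|z-y|}{R^3}\Big].\tag{18}$$

At most $\nu(z)$ atoms contribute to $\Sigma(z)$. Hence $|\mathcal F|\le1$, $|\nabla_y\mathcal F|\le R^{-3}$ and $\sum_j|\nabla_j\mathcal F|^2\le CR^{-5}$. Flipping an up spin lowers $\mathcal F$ by at most $2\chi(x_j-z)/\nu(z)$, where $z$ is a maximizer. The squares of these changes sum to at most $4R^{-3}$.

Take $f=\exp[a\gamma R^3(3\gamma-\mathcal F)_+]$. Equations (4) and (18) give

$$Ca^2\gamma^2\Omega R^3\,\mathbb Ef^2\ge2\mathcal E(f)\ge\gamma^2\Omega R^3(\mathbb Ef^2-1)-C\gamma\Omega R^3 .$$

For a small constant $a$ this yields $\mathbb Ef^2\le C/\gamma$. Since $\gamma^2R^3\ge\xi/\Theta$,

$$\mathbb P(\mathcal F\le2\gamma)\le e^{-\xi/\Theta}.\tag{19}$$

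Next fix the positions and take independent spins with means $s_j\ge0$. By Hoeffding's inequality, $\Sigma(z)/\nu(z)$ exceeds its mean by $\gamma/2$ with probability at most $e^{-\gamma^2R^3/8}$. This ratio is $C/R$-Lipschitz in $z$, and only $|z-y|\le2R^3$ matters in $\mathcal F$. A union bound over a grid with polynomially many points gives

$${\rm Prob}\Big(\mathcal F>\gamma+R^{-3}\sum_js_j\Big)\le e^{-\xi/\Theta}.\tag{20}$$

In any state with $\mathcal M=0$, the spins are independent and unbiased given the positions. By (20), such a state has weight at most $e^{-\xi/\Theta}$ on $\{\mathcal F>2\gamma\}$. By (19), the same bound holds for $\Psi$ on the complement. Cauchy-Schwarz on these two sets bounds their squared overlap by $4e^{-\xi/\Theta}$, which proves (7).

### 3.5. Effective mass

We use the center of the cloud as a collective coordinate, in the spirit of Bogoliubov [13]. Put $S=\gamma R^3/4\ge\xi^2/\Theta$.

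By (19), (20), (12) and (14), with probability at least $1-C\xi^{-10}$ we have

$$\sum_{|r_j|\le R}s_j\ge3S,\qquad \sum_{|r_j|>R}s_j\le S/2 .$$

Let $F(z)=\min\{1,(\Sigma(z)/S-1)_+\}$. The conditional variance of $\Sigma(y+z)$ has mean at most $CR^3$. Chebyshev's inequality gives

$$\mathbb E[1-F(y+z)]\le\delta\quad(|z|\le R),\qquad \mathbb EF(y+z)\le\delta\quad(4R\le|z|\le5R),\tag{21}$$

where $\delta=CR^3/S^2+C\xi^{-10}\le\Theta/\xi$.

Choose $0\le\zeta\le1$ equal to 1 within radius $4R$ and to 0 beyond $5R$, with $|\nabla\zeta|\le C/R$. Define

$$J=\int\zeta(z-y)F(z)\,dz,\qquad X=y_1+\frac{\int(z-y)_1\,\zeta(z-y)F(z)\,dz}{\max(J,R^3)} .$$

The function $X-y_1$ is Lipschitz, periodic, symmetric and translation invariant, and $|\nabla_yX|\le C$ everywhere.

When $J>R^3$, the coordinate $X$ depends on $y$ only through the cutoff $\zeta$. In that case

$$|\nabla_yX|\le CR^{-3}\int_{4R\le|z|\le5R}F(y+z)\,dz .$$

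Since $4\pi/3>1$, Eq. (21) gives $\mathbb P(J\le R^3)\le C\delta$. Hence $\mathbb E|\nabla_yX|^2\le C\delta$.

Only atoms with $|r_j|\le8R$ affect $X$. For each of them $|\nabla_jX|\le C/S$, and a spin flip changes $X$ by at most $CR/S$. Inserting the trial state $e^{iP(X-y_1)}\Psi$ and using (4), we find

$$E(P)-E\le CP^2\big[\delta+R^3S^{-2}(1+\Omega R^2)\big]\le P^2\Theta/\xi .$$

This proves (8).

### 3.6. The mixture without Rabi coupling

Let $H_0$ be the Hamiltonian at $\Omega=0$, and let $e_k$ be its lowest energy for $N_+=N/2+k$. Since $W\ge0$, the energy $e_k$ is nonincreasing in $k$.

The fully polarized spatial ground state is a trial state in every sector, so $e_k\le e_{N/2}+C$ by Lemma 1. The same lemma then gives $\langle\sum_jW(r_j)\rangle\le C$ in each sector ground state. For $k>0$, converting one up atom therefore costs at most $C/N$. Thus $e_k\ge e_0-C|k|/N$ for all $k$.

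Choose $\xi=L/\Theta(L)$, with $\Theta$ as in (6). Let $H,E$ refer to $\Omega=\xi^{-2}$, and let $E'$ be the ground-state energy at $\Omega/2$. By (6),

$$E-E'\ge\tfrac\Omega2\langle\mathcal M\rangle\ge\frac1{2L}.$$

In the ground state at $\Omega/2$, conditional independence and (12) give $\mathbb E|\sum_j\sigma_j|\le\sqrt N+C\xi^2$. Hence $E'\ge e_0-o(1/L)$. With $\epsilon=1/(4L)$ we obtain

$$H_0-e_0\ge(H-E)+\epsilon-\Omega\mathcal M .\tag{22}$$

Let $\Phi$ be the bosonic ground state with $N_+=N_-$, and put $\Phi_a=e^{-a\mathcal M}\Phi$. The only term of $H_0$ that changes $\mathcal M$ is $\sum_jW\sigma_j^z$, and it changes $\mathcal M$ by $\pm1$. The eigenvalue equation therefore gives

$$\Big\langle\Phi_a,\Big[H_0-e_0-(\cosh a-1)\sum_jW(r_j)\sigma_j^z\Big]\Phi_a\Big\rangle=0 .$$

For $a^2=c\epsilon$, Lemma 1 bounds the subtracted term by $\frac\epsilon2(H-E+1)$. Equation (22) then implies $\langle\Phi_a,(k_0-\mathcal M)\Phi_a\rangle\le0$, where $k_0=\epsilon/(2\Omega)$. The weight $p_0$ of $\mathcal M=0$ in $\Phi$ consequently satisfies

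$$k_0p_0\le\max_{k\ge0}(k-k_0)e^{-2ak}\le\frac{e^{-2ak_0}}{2a},\qquad ak_0\ge\frac{cL^{1/2}}{\Theta(L)^2}.$$

The reference state is the normalized projection of $\Psi_0$ onto $N_+=N_-$. This sector has weight $2^{-N}\binom N{N/2}\ge c/\sqrt N$ in $\Psi_0$. Thus $Z\le C\sqrt N\,p_0$, which proves (9) and completes the theorem. ∎

### 3.7. Comparison with the variational result

Let $\varepsilon(\Omega)$ be any thermodynamic limit of the bounded function $E-E_{\rm host}$ along a subsequence. Integrating (6) gives

$$\varepsilon(\Omega)-\varepsilon(0^+)=\Omega^{1/2+o(1)} .\tag{23}$$

The energy thus changes little near the threshold, in agreement with [4]. The term discarded in the strong-coupling integral of [4] is proportional to the inverse spin healing length, and it is the variational counterpart of (23). Its smallness does not mean that the polaron is unchanged, because its derivative, the magnon number, diverges.

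The condition $W\not\equiv0$ is essential. For $W=0$ the spin decouples, and $E$, $Z$ and $m^*$ do not depend on $\Omega$.

## 4. Conclusion

We have shown from the many-body Hamiltonian that an impurity which favors one species loses its residue and acquires a divergent mass at the phase-separation threshold. This holds at weak, intermediate and strong coupling, including potentials with resonances or bound states. The exponents of the magnon number, of the energy cusp and of $\ln Z_s$ are determined exactly. The proof assumes neither diluteness nor condensation.

The results have limits. We approach the threshold by lowering $\Omega$ with equal host interactions, and we do not treat the approach $g_{+-}\uparrow g$ at $\Omega=0$ or the immiscible side. The constants depend on the potentials, so the critical region may be narrow at strong coupling. The bounds on $m^*$ and on the full residue $Z$ are one-sided, and we do not expect the exponent in (9) to be optimal.
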